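\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\vre}{\varepsilon}

\title[Low complexity and directional entropy]
{Low complexity and directional entropy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broderick, Cyr, and Kra showed that a coloring of $\Z^2$ with at most $nk$
patterns of size $n\times k$, for infinitely many pairs $(n,k)$, either has
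zero entropy in every direction or is periodic along a coordinate axis.
We give a short proof that uses only the Morse--Hedlund Theorem, the
pigeonhole principle, and compactness.
\end{abstract}

\maketitle

\section{Introduction}

A coloring with few local patterns tends to have a rigid global structure.
The model for such statements is the Morse--Hedlund Theorem~\cite{MH}:
\emph{a bi-infinite sequence containing at most $k$ distinct words of length
$k$ is periodic, with period at most $k$.} Broderick, Cyr, and
Kra~\cite{BCK} found a two dimensional statement of this kind, a dichotomy
between periodicity and the vanishing of all directional entropies. We
derive their theorem directly from the one dimensional result.

Let $\CA$ be a finite alphabet. The group $\Z^2$ acts on $\CA^{\Z^2}$ by
$(T^{\bfn}x)(\bfm)=x(\bfm+\bfn)$, and this space is compact in the metric
\[
\rho(x,y)=2^{-\min\{\|\bfm\|\colon x(\bfm)\neq y(\bfm)\}}.
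\]
Given $\eta\colon\Z^2\to\CA$, write $X_\eta$ for the closure of its orbit.
An \emph{$\eta$-coloring} of a finite set $K\subset\Z^2$ is the restriction
to $K$ of a translate of $\eta$ or, equivalently, of an element of $X_\eta$.
The \emph{complexity} $P_\eta(K)$ counts these colorings, and $P_\eta(n,k)$
is the complexity of a rectangle with $n$ columns and $k$ rows. Complexity
is translation invariant and satisfies
\[
P_\eta(K)\le P_\eta(K\cup K')\le P_\eta(K)P_\eta(K').
\]
If $T^{\bfn}\eta=\eta$ for some $\bfn\neq\mathbf{0}$, then $\eta$ is
\emph{periodic} in the direction of $\bfn$.

Nivat~\cite{nivat} conjectured that one inequality $P_\eta(n,k)\le nk$
suffices for periodicity. The theorem of~\cite{BCK} assumes infinitely many
such inequalities. Its conclusion involves Milnor's directional entropy
$h(\bfu)$, recalled in Section~\ref{sec:entropy}, and the following notion
of Boyle and Lind~\cite{BL}.

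\begin{definition}
A line $\ell\subset\mathbb{R}^2$, or its direction, is \emph{expansive} for
$\eta$ if, for some $r>0$, each element of $X_\eta$ is determined by its
colors at the sites at distance less than $r$ from $\ell$. Otherwise it is
\emph{nonexpansive}.
\end{definition}

\begin{theorem}[Broderick, Cyr, and Kra~\cite{BCK}]
\label{thm:main}
Let $\eta\colon\Z^2\to\CA$ satisfy $P_\eta(n_i,k_i)\le n_ik_i$ for
infinitely many pairs $(n_i,k_i)\in\N^2$. Then at least one of the following
holds:
\begin{enumerate}
\item[(i)] $h(\bfu)=0$ for every unit vector $\bfu$;
\item[(ii)] $\eta$ has exactly one nonexpansive direction, this direction is
$\bfe_1=(1,0)$ or $\bfe_2=(0,1)$, and $\eta$ is periodic in it.
\end{enumerate}
\end{theorem}

The proof in~\cite{BCK} separates cases according to the eccentricity of the
rectangles. In the hard case, a delicate count of periodic colorings produces
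a rectangle whose complexity is at most half its area. The conclusion then
comes from the main results of Cyr and Kra~\cite{CK} on such rectangles and
from an entropy theorem of~\cite{BL}. Kari and Szabados~\cite{KS} later showed
that the hypothesis of Theorem~\ref{thm:main} always forces periodicity. This
stronger result, which we neither use nor reprove, gives a second route to
the theorem. It goes through Hilbert's Nullstellensatz, the structure of the
ideal of polynomials annihilating $\eta$, and a further case analysis.
Szabados's shorter proof~\cite{Sz} of the periodicity theorem of~\cite{CK}
rests on the same algebraic theory.

The only theorem quoted in our proof is that of Morse and Hedlund. We show
that if $\eta$ satisfies a single bound $P_\eta(n,k)\le nk$ and is not
vertically periodic, then
\[
P_\eta(N,N)\le P_\eta(n,CN)
\]
for some constant $C$ and all large $N$ (Proposition~\ref{prop:square}). The
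remaining pairs serve only to bound the right hand side. Their eccentricity
plays no role, and one of the sequences $n_i,k_i$ may be bounded.

Several ingredients are borrowed, though all are proved here.
Lemma~\ref{lem:entropy} is a variant of~\cite[Proposition~3.2]{BCK}.
Lemmas~\ref{lem:column} and~\ref{lem:strips} are simple forms of the balanced
set arguments of~\cite{CK} (compare~\cite[Lemmas~4.7 and~4.8]{BCK}), and the
proof of Lemma~\ref{lem:column} follows~\cite{Sz}. The idea of moving to the
first place where a period breaks appears in~\cite[Lemma~4.10]{BCK}, and
recovering a square from a thin rectangle is how Boyle and Lind~\cite{BL}
exploit an expansive line. What we add is that breaks in a period spread
sideways with bounded slope (Lemma~\ref{lem:slope}). Near a break, the square
can therefore be recovered without knowing that the vertical direction is
expansive.

\section{A criterion for zero directional entropy}
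\label{sec:entropy}

\begin{definition}[Milnor~\cite{milnor}]
Fix a unit vector $\bfu$, and let $E(s,t)$ be the set of points of $\Z^2$ at
distance less than $t$ from the segment joining $\mathbf{0}$ to $s\bfu$. Let
$\sigma(s,t,\vre)$ be the least size of a set $Y\subset X_\eta$ such that
every $x\in X_\eta$ admits $y\in Y$ with $\rho(T^{\bfn}x,T^{\bfn}y)<\vre$ for
all $\bfn\in E(s,t)$. The \emph{directional entropy} of $X_\eta$ along $\bfu$
is
\[
h(\bfu)=\lim_{\vre\to0}\,\sup_{t>0}\,\limsup_{s\to\infty}
\frac{\log\sigma(s,t,\vre)}{s}.
\]
\end{definition}

\begin{lemma}
\label{lem:entropy}
If $\liminf_{N\to\infty}\frac1N\log P_\eta(N,N)=0$, then $h(\bfu)=0$ for
every unit vector $\bfu$.
\end{lemma}

\begin{proof}
Fix $t>0$ and $0<\vre<1$, and put $r=t+1+\log_2(1/\vre)$. If $x$ and $y$
agree on $E(s,r)$, then $\rho(T^{\bfn}x,T^{\bfn}y)<\vre$ for all
$\bfn\in E(s,t)$. Hence $\sigma(s,t,\vre)\le P_\eta(E(s,r))$. Given an integer
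$N>4r$, cut the segment into $\lceil 2s/N\rceil$ pieces of length at most
$N/2$. The $r$-neighborhood of each piece has diameter less than $N$, so its
integer points lie in an $N\times N$ square. Thus
$P_\eta(E(s,r))\le P_\eta(N,N)^{\lceil 2s/N\rceil}$ and
\[
\limsup_{s\to\infty}\frac{\log\sigma(s,t,\vre)}{s}
\le\frac{2\log P_\eta(N,N)}{N}.
\]
By hypothesis, the right hand side can be made arbitrarily small.
\end{proof}

\section{A single complexity bound}
\label{sec:single}

\begin{prop}
\label{prop:square}
Suppose that $P_\eta(n,k)\le nk$ for some $n,k\in\N$ and that $\eta$ is not
vertically periodic. Then there exists $C\in\N$ such that
$P_\eta(N,N)\le P_\eta(n,CN)$ for all sufficiently large $N$.
\end{prop}

We keep these hypotheses throughout the section, and $[a,b]$ denotes an
interval of integers. We have $P_\eta(1,k)>k$, since otherwise the
Morse--Hedlund Theorem would make $k!$ a period of every column. Hence some
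$m\in[1,n-1]$ satisfies $P_\eta(m,k)>mk$ and $P_\eta(m+1,k)\le(m+1)k$, and so
\begin{equation}
\label{eq:gap}
P_\eta(m+1,k)-P_\eta(m,k)<k.
\end{equation}
Set $M=P_\eta(m+1,k)$ and $p=(kM)!$. The three lemmas below use nothing about
$\eta$ other than~\eqref{eq:gap}.

\begin{definition}
The \emph{strip} $S_a=[a-m,a-1]\times\Z$ consists of the $m$ columns
immediately to the left of column $a$. A \emph{block} is an $\eta$-coloring of
an $m\times k$ rectangle. It is \emph{rigid} if it has exactly one extension
to an $\eta$-coloring of the $(m+1)\times k$ rectangle obtained by adding a
column on the right. A site $\bfn\in\Z^2$ is a \emph{break} of $x\in X_\eta$
if the colors $x(\bfn-p\bfe_2)$, $x(\bfn)$, $x(\bfn+p\bfe_2)$ are not all
equal.
\end{definition}

Every block has at least one extension, so by~\eqref{eq:gap} there are fewer
than $k$ nonrigid blocks, up to translation. A column of $x$ is free of breaks
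exactly when $p$ is a period of that column.

\begin{lemma}
\label{lem:column}
Let $I$ be a finite interval or $\Z$. Suppose that $x,y\in X_\eta$ agree on
$[a-m,a-1]\times I$ and at $k$ consecutive sites of $\{a\}\times I$. Then
$x(a,t)=y(a,t)$ whenever $[t-k,t+k]\subset I$.
\end{lemma}

Note that the agreement at $k$ consecutive sites is automatic if
$[a-m,a-1]\times I$ contains a rigid block of $x$.

\begin{proof}
Adjoin the sites $(0,1),\dots,(0,k)$ to $[-m,-1]\times[1,k]$ one at a time.
By~\eqref{eq:gap}, one of these $k$ steps does not increase the complexity, so
the color of the site added at that step is determined by the colors of the
sites already present. Translating, we see that for every $t$, the color of an
element of $X_\eta$ at $(a,t)$ is determined by its colors on
\[
\bigl([a-m,a-1]\times[t-k,t+k]\bigr)\cup\bigl(\{a\}\times[t-k,t-1]\bigr).
\]
The agreement of $x$ and $y$ therefore spreads up column $a$ from the given
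$k$ sites, for as long as $t+k\in I$. Adjoining the sites in the opposite
order shows that it also spreads down, for as long as $t-k\in I$.
\end{proof}

\begin{lemma}
\label{lem:strips}
If $x\in X_\eta$ has a break, then every strip contains both a break and a
rigid block of $x$.
\end{lemma}

\begin{proof}
We make two observations about an arbitrary $x\in X_\eta$.

(a) \emph{If $S_a$ contains no rigid block, then neither $S_a$ nor column $a$
contains a break.} Read the coloring of $S_a$ as a sequence whose letters are
its rows. It has fewer than $k$ words of length $k$, so by the Morse--Hedlund
Theorem it has a period $q\le k$. Two of the $M+1$ rectangles
$[a-m,a]\times[iq+1,iq+k]$, $0\le i\le M$, are colored alike. Their vertical
offset $d$ is a multiple of $q$ with $1\le d\le kM$. Thus $x$ and
$T^{d\bfe_2}x$ agree on $S_a$ and at $k$ consecutive sites of column $a$. By
Lemma~\ref{lem:column} they agree on all of column $a$. Since $d$ divides $p$,
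this proves~(a).

(b) \emph{If $S_a$ contains no break, then neither does column $a$.} By~(a) we
may assume that $S_a$ contains a rigid block. Then Lemma~\ref{lem:column}
applies to $x$ and $T^{p\bfe_2}x$, with $I=\Z$.

Iterating~(b), we find that there is no break to the right of a strip without
breaks. The mirror image $(i,j)\mapsto\eta(-i,j)$ has the same rectangular
complexities as $\eta$, so it satisfies~\eqref{eq:gap} and gives the same $p$.
Hence there is no break to the left of such a strip either. So if $x$ has a
break, then every strip contains one, and by~(a) every strip contains a rigid
block.
\end{proof}

\begin{lemma}
\label{lem:slope}
There exists $c\in\N$ with the following property. If $x\in X_\eta$ has a
break in row $b$ of $S_a$ and $N\ge1$, then every strip $S_{a'}$ with
$|a'-a|\le N$ contains a break and a rigid block of $x$ within the rows
$[b-cN,b+cN]$.
\end{lemma}

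\begin{proof}
Let $U_c$ be the set of $x\in X_\eta$ for which each of $S_{-1},S_0,S_1$
contains a break and a rigid block within the rows $[-c,c]$. These sets are
open and increase with $c$. By Lemma~\ref{lem:strips}, they cover the compact
set of those $x$ having a break in row $0$ of $S_0$, and so a single $U_c$
covers it. After translation, this is the case $N=1$. To pass from $N$ to
$N+1$, apply the case $N=1$ to the breaks already found.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Let $N\ge\max\{m,p\}$ and $Q=[0,N-1]^2$.

We first show that \emph{every $\eta$-coloring of $Q$ is the restriction of
some $x\in X_\eta$ with a break in $Q$.} The coloring is the restriction of a
translate $z$ of $\eta$. As $\eta$ is not vertically periodic, $z$ has a
break, and by Lemma~\ref{lem:strips} it has one in $[0,m-1]\times\Z$. The
squares $Q+jp\bfe_2$, $j\in\Z$, cover this strip. Among those containing a
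break of $z$, choose one with $|j|$ minimal. A square without breaks is
colored in the same way as its translates by $\pm p\bfe_2$. Therefore
$x=T^{jp\bfe_2}z$ agrees with $z$ on $Q$, and it has a break in $Q$.

Now take $c$ from Lemma~\ref{lem:slope} and put
\[
L=(c+k+1)N,\qquad I_a=[-L+ak,\,L-ak],\qquad R=[-m,-1]\times I_0.
\]
We show that \emph{if $x\in X_\eta$ has a break in $Q$ and $y\in X_\eta$
agrees with $x$ on $R$, then $y$ agrees with $x$ on $Q$.} A break
$(i,b)\in Q$ lies in $S_{i+1}$. So by Lemma~\ref{lem:slope}, each of
$S_0,\dots,S_{N-1}$ contains a rigid block of $x$ within the rows
$[-(c+1)N,(c+1)N]=I_N$. Suppose that $0\le a<N$ and that $x$ and $y$ agree on
$[-m,a-1]\times I_a$, as they do for $a=0$. Since $I_N\subset I_a$, the
rectangle $[a-m,a-1]\times I_a$ contains a rigid block of $x$, and
Lemma~\ref{lem:column} gives agreement on $\{a\}\times I_{a+1}$. By induction,
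$x$ and $y$ agree on $[-m,N-1]\times I_N$, which contains $Q$.

Represent each $\eta$-coloring of $Q$ by an element of $X_\eta$ with a break
in $Q$. These representatives have distinct restrictions to $R$, so with
$C=2c+2k+3$,
\[
P_\eta(N,N)\le P_\eta(m,2L+1)\le P_\eta(n,CN).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Exchanging the coordinates if necessary and passing to a subsequence, we may
assume that $n_i\le k_i$ for all $i$ and that $k_i\to\infty$. Let $(n,k)$ be
one of these pairs with $n$ as small as possible.

Suppose first that $\eta$ is not vertically periodic. Take $C$ from
Proposition~\ref{prop:square} and set $N_i=\lfloor k_i/C\rfloor$. For large
$i$,
\[
P_\eta(N_i,N_i)\le P_\eta(n,CN_i)\le P_\eta(n_i,k_i)\le k_i^2 .
\]
Thus $\frac1{N_i}\log P_\eta(N_i,N_i)\to0$, and (i) holds by
Lemma~\ref{lem:entropy}.

Suppose instead that $T^{q\bfe_2}\eta=\eta$ for some $q\in\N$. Every element
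of $X_\eta$ then has this period. If $\ell$ is a nonvertical line, each column
contains $q$ consecutive sites at distance less than $q$ from $\ell$, so
$\ell$ is expansive. Hence (ii) holds if the vertical direction is
nonexpansive. If it is expansive, then the elements of $X_\eta$ are determined
by their colors on a fixed finite set of columns, each of period $q$. In that
case $X_\eta$ is finite, $P_\eta$ is bounded, and (i) holds by
Lemma~\ref{lem:entropy}.
\qed

\section{Further directions}

Broderick, Cyr, and Kra ask whether one bound $P_\eta(n,k)\le nk$, together
with an isolated rational direction of zero entropy, forces
periodicity~\cite[Question~5.3]{BCK}. For the coordinate directions,
Proposition~\ref{prop:square} shows that it does.

\begin{cor}
Suppose that $P_\eta(n,k)\le nk$ for some $n,k\in\N$ and that $h(\bfe_2)=0$.
Then $\eta$ is vertically periodic or $h(\bfu)=0$ for every unit vector
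$\bfu$.
\end{cor}

\begin{proof}
If $\vre<1$, then $\rho(T^{\bfn}x,T^{\bfn}y)<\vre$ implies $x(\bfn)=y(\bfn)$.
So in the direction $\bfe_2$ we have $P_\eta(1,s)\le\sigma(s,1,\vre)$ for
$s\in\N$, and $h(\bfe_2)=0$ gives $\log P_\eta(1,s)=o(s)$. If $\eta$ is not
vertically periodic, Proposition~\ref{prop:square} yields
$\log P_\eta(N,N)\le n\log P_\eta(1,CN)=o(N)$, and Lemma~\ref{lem:entropy}
applies.
\end{proof}

We do not treat other rational directions, for which the mirror symmetry used
in Lemma~\ref{lem:strips} is not available in general. Finally, the complexity
hypothesis of Proposition~\ref{prop:square} cannot be relaxed at all.

\begin{example}
Let $\eta$ be the indicator function of the origin. It is not periodic, and
$P_\eta(n,k)=nk+1$ for all $n,k\in\N$. For any fixed $n$ and $C$, we have
$P_\eta(N,N)>P_\eta(n,CN)$ as soon as $N>nC$.
\end{example}

\end{document}
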